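# Stabilization of the Cahn–Hilliard type system by a single scalar feedback

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every stationary solution of the conserved phase field system can be stabilized, at any exponential rate, by one scalar input. The input acts through a fixed smooth profile supported in an arbitrary open set. The feedback is time-periodic and attracts all initial data with the mean values of the target, however large. The result includes states whose linearization no single actuator can stabilize. The stability estimate contains a power of the initial error, and we show that the optimal power is $1$, $1/2$ or $1/3$, according to an explicit criterion.

## 1. Introduction

Let $\Omega\subset\mathbb R^d$, $d\le3$, be a smooth bounded connected open set, and let $\nu,l_0,\gamma_0>0$. We study the conserved phase field system
$$(\theta+l_0\varphi)_t-\Delta\theta=0,\qquad \varphi_t-\Delta\mu=u(t)\,\Delta\beta\qquad\text{in }(0,\infty)\times\Omega,\tag{1.1}$$
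$$\mu=-\nu\Delta\varphi+\varphi^3-\varphi-\gamma_0\theta,\qquad \partial_n\theta=\partial_n\varphi=\partial_n\mu=0\ \text{ on }\partial\Omega .\tag{1.2}$$
Here $\theta$ is the temperature, $\varphi$ the order parameter and $\mu$ the chemical potential. The only control is the real number $u(t)$. The profile $\beta$ is supported in a given open set $\omega\subset\Omega$, so $u\beta$ is a localized field added to the chemical potential. The means of $\varphi$ and $\theta$ are conserved. The target is a stationary solution $(\varphi_\infty,\theta_\infty)$ of the uncontrolled system. Thus $\theta_\infty$ and $-\nu\Delta\varphi_\infty+\varphi_\infty^3-\varphi_\infty$ are constant, and $\varphi_\infty$ is smooth.

Barbu, Colli, Gilardi and Marinoschi [5] proved local exponential stabilization when $\|\nabla\varphi_\infty\|_\infty+\|\Delta\varphi_\infty\|_\infty$ is small. Their controller acts on both equations and has one actuator for each nonpositive eigenvalue of an approximate linearization. Azmi, Fritz and Rodrigues [3] obtained semiglobal stabilization to trajectories. Their actuators are spread over the whole domain, and their number depends on the rate and on the size of the data. A boundary feedback was constructed in [8] under the assumption that the negative eigenvalues are simple. For the isothermal equation on a torus, global approximate controllability by $2d+1$ Fourier modes is proved in [12].

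A linear system needs at least as many actuators as the largest multiplicity of an eigenvalue that has to be moved (see [4]). We show that the nonlinear terms of (1.1)–(1.2) remove this obstruction. Nonlinear terms were used in a similar spirit by Coron, Rivas and Xiang [10], who stabilized neutral modes of the Korteweg–de Vries equation by a time-varying Hölder feedback. We also borrow ideas from homogeneous feedback [13], controllability with positive inputs [6], Coron's return method [9], the Agrachev–Sarychev method [1] and patchy feedback [2].

### 1.1. Main result

**Functional framework.** Let $H=L^2(\Omega)$ and $V=H^1(\Omega)$. Let $D$ be the operator $-\Delta$ with Neumann conditions on functions of zero mean, and put $\|w\|_*=\|D^{-1/2}w\|_H$. We denote by $\mathcal V$ the space of pairs in $V\times H$ with zero means, and by $\mathcal H$ its completion for the norm $(\|y\|_*^2+\|z\|_*^2)^{1/2}$. Following [5], set
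$$\sigma=\sqrt{\gamma_0/l_0}\,(\theta+l_0\varphi),\qquad\gamma=\sqrt{\gamma_0l_0},\qquad Y=(y,z)=(\varphi-\varphi_\infty,\sigma-\sigma_\infty).$$
The linearized operator $\mathcal A$ is the self-adjoint operator in $\mathcal H$ associated with the quadratic form
$$\int_\Omega\big(\nu|\nabla y|^2+(3\varphi_\infty^2-1)y^2+(z-\gamma y)^2\big)\,dx,\qquad (y,z)\in\mathcal V .$$
It is bounded below and has compact resolvent. Fix a rate $k>0$ that is not an eigenvalue of $\mathcal A$, and define
$$p=\begin{cases}1&\text{if all eigenvalues below $k$ are simple},\\ 2&\text{if one of them is multiple and }\varphi_\infty\not\equiv0,\\ 3&\text{if one of them is multiple and }\varphi_\infty\equiv0.\end{cases}$$
By a solution we mean a weak solution with $Y$ continuous in $\mathcal V$ and $u\in L^2_{\rm loc}$.

**Theorem 1.1.** *Let $\omega\subset\Omega$ be open and nonempty, let $(\varphi_\infty,\theta_\infty)$ be any stationary solution, let $k$ be as above and let $T_0>0$. There exist $\beta\in C_c^\infty(\omega)$, a time-periodic map $\mathcal F:\mathbb R\times\mathcal V\to\mathbb R$ and constants $C,\rho>0$ such that the system (1.1)–(1.2) with $u(t)=\mathcal F(t,Y(t))$ has the following properties.*

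*(a) For every initial datum $Y_0\in\mathcal V$ there is a solution on $[0,\infty)$, and every such solution satisfies*
$$\|Y(t)\|_{\mathcal V}+|u(t)|\le Ce^{-kt}\min\{1,\|Y_0\|_{\mathcal V}\}^{1/p}\qquad\text{for }t\ge T_0.\tag{1.3}$$

*(b) If $\|Y_0\|_{\mathcal V}\le\rho$, the solution is unique and (1.3) holds for all $t\ge0$. For $\|Y\|_{\mathcal V}\le\rho$ the feedback equals*
$$\mathcal F_0(t,Y)=g_0(t)KY+\sum_{j=1}^m g_j(t)\big((\ell_jY)^++\kappa^p\|Y\|_{\mathcal V}^p\big)^{1/p}.\tag{1.4}$$
*Here $\kappa>0$, the $g_j$ are smooth and periodic, and $K,\ell_j$ are linear functionals of the modes with eigenvalue below $k$. If $p=1$, then $\mathcal F_0(t,Y)=KY$.*

*(c) The exponent $1/p$ is optimal. Take any single actuator $b\in\mathcal H$, acting on either or both equations. If every small $Y_0\in\mathcal V$ admits an input for which $\|Y(t)\|_{\mathcal V}\le Ce^{-kt}\|Y_0\|_{\mathcal V}^\alpha$ for all $t\ge0$, then $\alpha\le1/p$.*

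The condition $Y_0\in\mathcal V$ says that $(\varphi_0,\theta_0)\in V\times H$ has the same means as the target. Some such restriction is unavoidable, because a single actuator always conserves a linear combination of the two means. Since $\theta_\infty$ is an arbitrary constant, the condition on $\theta_0$ only identifies the limit temperature. The term containing $\kappa$ in (1.4) is needed only for uniqueness.

The feedback depends on time, and it is discontinuous away from the target. We do not know whether a continuous autonomous feedback with one input always exists.

**Corollary 1.2.** *Let $\Omega$ be a ball, $d\ge2$, and let $r_1$ be the first eigenvalue of $D$. Let $\varphi_\infty$ be a constant with $\nu r_1+3\varphi_\infty^2<1$. Then no single actuator in $\mathcal H$ stabilizes the linearized system, whereas one actuator stabilizes the nonlinear system at any prescribed rate. The optimal exponent is $1/2$ if $\varphi_\infty\ne0$ and $1/3$ if $\varphi_\infty=0$.*

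Indeed, $r_1$ has multiplicity $d$. On pairs of multiples of a corresponding eigenfunction, $\mathcal A$ acts as a symmetric matrix with determinant $r_1^2(\nu r_1+3\varphi_\infty^2-1)<0$. Hence $\mathcal A$ has a multiple negative eigenvalue.

### 1.2. Preliminaries and plan of the paper

Write $Ba=(\Delta a,0)$, and let $y_e$ denote the first component of a pair $e$. Then $(Ba,e)_{\mathcal H}=-\int_\Omega a\,y_e$, and the controlled system reads
$$Y'+\mathcal AY=B(3\varphi_\infty y^2+y^3)+uB\beta.\tag{1.5}$$

For large data we use an auxiliary system for $X=(\varphi,\sigma)$, with a field $a\in L^2(H)$ and a heat source $h\in L^2(V')$ of zero mean:
$$\varphi_t=\Delta(\mu(X)+a),\qquad\sigma_t=\Delta(\sigma-\gamma\varphi)+h,\tag{1.6}$$
where $\mu(X)=-\nu\Delta\varphi+\varphi^3-\varphi-\gamma(\sigma-\gamma\varphi)$. All Laplacians are weak Neumann Laplacians. Thus (1.1) is the case $a=u\beta$, $h=0$.

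System (1.6) is the forced gradient flow, for the metric of $\mathcal H$, of
$$\mathcal E(X)=\int_\Omega\Big(\frac\nu2|\nabla\varphi|^2+\frac14(\varphi^2-1)^2+\frac12(\sigma-\gamma\varphi)^2\Big)dx .$$
For fixed means, $\mathcal E$ is lower semicontinuous, and convex up to a multiple of the squared norm. By the theory of subdifferentials [7, Ch. III], for $X(0)\in V\times H$ and $(\Delta a,h)\in L^2(0,T;\mathcal H)$ there is a unique solution, and $\mathcal E(X)$ is absolutely continuous. Hence $X\in C([0,T];V\times H)$. The energy is nonincreasing when $a=h=0$.

The proof has four parts.

(i) We stabilize a homogeneous approximation of (1.5) using several fictitious inputs (Proposition 2.1).

(ii) We reproduce all these inputs with one actuator that has several spatial scales (Proposition 2.2).

(iii) We deduce the local result and its optimality (Theorem 3.1 and Proposition 3.2).

(iv) We show that the profile can also be chosen to bring every state near the target, and we assemble the feedback (Section 4).

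**Tools.** The letter $C$ denotes constants that may change from line to line. We use $\|y\|_H^2\le\|y\|_*\|\nabla y\|_H$ for functions of zero mean. Together with the spectral theorem and duality, it gives, on bounded time intervals,
$$\|e^{-t\mathcal A}Ba\|_{\mathcal V}\le Ct^{-3/4}\|a\|_H .\tag{1.7}$$
Three auxiliary lemmas are collected in the Appendix.

## 2. Stabilization of the homogeneous system

Fix a ball $\omega_0$ with closure in $\omega$. If $\varphi_\infty\not\equiv0$, choose it so that $\varphi_\infty$ has no zero in $\overline{\omega_0}$. This is possible by Lemma A2. Let $\mathcal D$ be the Fréchet space of smooth functions supported in $\overline{\omega_0}$. Fix $\varpi\in\mathcal D$ that is positive and analytic in $\omega_0$.

Let $P_\lambda$ be the eigenprojections of $\mathcal A$, and put $P=\sum_{\lambda<k}P_\lambda$. By Lemma A2, no map $P_\lambda B$ vanishes identically on $C_c^\infty(\omega_0)$. A small perturbation of $\varpi$ therefore gives $\beta_0\in\mathcal D$, positive in $\omega_0$, with $P_\lambda B\beta_0\neq0$ for all eigenvalues $\lambda<k$. Our profiles will belong to the closed affine space
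$$\mathcal B=\{\beta\in\mathcal D:\ PB\beta=PB\beta_0\}.$$

Let $E_c$ be the span of the vectors $P_\lambda B\beta_0$, $\lambda<k$. Let $E_u$ be its orthogonal complement in $P\mathcal H$, with orthogonal projection $P_u$. Both spaces are invariant under $\mathcal A$, and $P_uB\beta=0$ for $\beta\in\mathcal B$. We write
$$Y=\xi+\eta,\qquad\eta=P_uY,\qquad N(Y)=\|\xi\|_{\mathcal V}+\|\eta\|_{\mathcal V}^{1/p}.$$

Put $q=3\varphi_\infty$ if $p=2$, and $q=1$ otherwise. Define $f(x)\in E_u$ and $\mathcal Q:L^p(\Omega)\to E_u$ by
$$(f(x),e)_{\mathcal H}=-q(x)y_e(x)\quad(e\in E_u),\qquad \mathcal Q(y)=\int_\Omega y(x)^pf(x)\,dx .$$
If $p=1$, then $E_u=\{0\}$ and $\mathcal Q=0$. In all cases, for $N(Y)\le1$,
$$P_uB(3\varphi_\infty y^2+y^3)=\mathcal Q(y_\xi)+O(N(Y)^{p+1}).\tag{2.1}$$
The homogeneous approximation of (1.5) is therefore
$$\xi'+\mathcal A\xi=uB\beta,\qquad\eta'+\mathcal A\eta=\mathcal Q(y_\xi).\tag{2.2}$$

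### 2.1. Stabilization by fictitious inputs

Given points $x_j\in\omega_0$ and signs $\iota_j=\pm1$, set $f_j=\iota_j^pf(x_j)$ and consider
$$\xi'+\mathcal A\xi=s_0B\beta_0,\qquad\eta'+\mathcal A\eta=\mathcal Q(y_\xi)+\sum_{j=1}^ms_j^pf_j .\tag{2.3}$$
Functionals on $E_c$ or $E_u$ are extended to $\mathcal H$ by orthogonal projection.

**Proposition 2.1.** *There are points $x_j$, signs $\iota_j$, linear functionals $K$ on $E_c$ and $\ell_j$ on $E_u$, and $k'>k$, such that the solutions of (2.3) with*
$$s_0=S_0(Y):=KY,\qquad s_j=S_j(Y):=((\ell_jY)^+)^{1/p}\tag{2.4}$$
*satisfy $N(Y(t))\le Ce^{-k't}N(Y(0))$. If $p=1$, then $m=0$.*

**Proof.** Choose $k'>k$ such that $[k,k']$ contains no eigenvalue. On $E_c$ the eigenvalues are simple, and $PB\beta_0$ has a nonzero component along each eigenvector. By pole placement, we can choose $K$ so that the $E_c$ component decays faster than $e^{-k't}$. Variation of constants for $(I-P)\xi$ then gives $\|\xi(t)\|_{\mathcal V}\le Ce^{-k't}\|\xi(0)\|_{\mathcal V}$. This settles $p=1$.

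Let $p\ge2$, and let $W$ be the span of $f(\omega_0)$. We claim that the convex cone generated by the vectors $(\pm1)^pf(x)$, $x\in\omega_0$, is all of $W$. This is clear for $p=3$. If it failed for $p=2$, some nonzero $e\in W$ would satisfy $\varphi_\infty y_e\ge0$ in $\omega_0$. Then $y_e$ would have one sign there. But $\int\beta_0y_e=-(B\beta_0,e)_{\mathcal H}=0$, so $y_e=0$ in $\omega_0$. This means $e\perp W$, a contradiction.

By Lemma A2, no eigenvector in $E_u$ is orthogonal to $W$. The Hautus test and pole placement give a linear map $J:E_u\to W$ such that the spectrum of $J-\mathcal A|_{E_u}$ lies in $\{\operatorname{Re}\lambda<-pk'\}$. In a basis $(e_i)$ of $W$, write
$$J\eta=\sum_i\big((J_i\eta)^+e_i+(-J_i\eta)^+(-e_i)\big).$$
Expressing each $\pm e_i$ as a nonnegative combination of generators of the cone, we obtain $J\eta=\sum_j(\ell_j\eta)^+f_j$. The second equation of (2.3) becomes $\eta'=(J-\mathcal A)\eta+\mathcal Q(y_\xi)$. Hence $\|\eta(t)\|_{\mathcal V}\le Ce^{-pk't}N(Y(0))^p$. $\square$

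From now on, fix $T>0$ so large that these solutions satisfy
$$N(Y(T))\le\tfrac12e^{-kT}N(Y(0)).\tag{2.5}$$

### 2.2. Reduction to one actuator

**Proposition 2.2.** *There are profiles $\beta^n\in\mathcal B$ and smooth $T$-periodic functions $g^n_0,\dots,g^n_m$ with the following property. Let $Y^n_0$ be bounded in $\mathcal V$, and let $s^n_0,\dots,s^n_m$ be bounded in $L^\infty(0,T)$. Let $Y^n$ solve (2.2) with datum $Y_0^n$, profile $\beta^n$ and input $u=\sum_{j=0}^mg^n_js^n_j$.*

*(a) A subsequence of $PY^n$ converges uniformly on $[0,T]$.*

*(b) Suppose that $Y_0^n\rightharpoonup Y_0$ in $\mathcal V$ and $s^n_j\to s_j\in C([0,T])$ uniformly. Then $PY^n\to PY$ uniformly and $Y^n(T)\to Y(T)$ in $\mathcal V$, where $Y$ solves (2.3) with datum $Y_0$.*

**Proof.** If $p=1$, take $\beta^n=\beta_0$ and $g^n_0=1$, and use the compactness of $e^{-T\mathcal A}$. Let $p\ge2$.

**Step 1: concentrated profiles.** Choose $\phi\in C_c^\infty(\mathbb R^d)$ with $\int(\Delta\phi)^p=1$. This is possible for $p=3$: if $\int(\Delta\phi)^3$ always vanished, differentiating in $\phi$ would show that $(\Delta\phi)^2$ is always harmonic. For small $\varepsilon$ put
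$$\psi_j(x)=\iota_j\varepsilon^{-d/p}(\Delta\phi)\Big(\frac{x-x_j}\varepsilon\Big),\qquad\Psi_j=(\psi_j,\gamma\psi_j).$$
Then $\psi_j$ is bounded in $L^p(\Omega)$, and $\mathcal Q(\psi_j)\to f_j$ as $\varepsilon\to0$. Moreover,
$$\mathcal A\Psi_j=Bb_j,\qquad b_j=\nu\Delta\psi_j-(3\varphi_\infty^2-1)\psi_j\in\mathcal D .$$

Let $\vartheta=(1+d/2-d/p)/4$. Scaling gives $\|\mathcal A^i\Psi_j\|_{\mathcal H}\le C\varepsilon^{4\vartheta-4i}$ for $i=0,1,2$. By the spectral theorem, for $t\le T$,
$$\|\mathcal Ae^{-t\mathcal A}\Psi_j\|_{\mathcal H}\le \frac{C\varepsilon^{4\vartheta}}{t+\varepsilon^4},\qquad\|\mathcal Ae^{-t\mathcal A}\Psi_j\|_{\mathcal V}\le \frac{C\varepsilon^{4\vartheta}}{(t+\varepsilon^4)^{3/2}}.\tag{2.6}$$
Let $\Gamma_j(t)$ be the first component of $\mathcal Ae^{-t\mathcal A}\Psi_j$. The Gagliardo–Nirenberg inequality $\|y\|_{L^p}\le C\|y\|_*^{1-2\vartheta}\|y\|_V^{2\vartheta}$ yields
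$$\|\Gamma_j(t)\|_{L^p}\le C\varepsilon^{4\vartheta}(t+\varepsilon^4)^{-1-\vartheta}.\tag{2.7}$$
So $\Gamma_j$ is bounded in $L^1(0,T;L^p)$ and concentrates at $t=0$. Also, $\int_0^t\Gamma_j$ is the first component of $\Psi_j-e^{-t\mathcal A}\Psi_j$.

Writing $*$ for convolution on $(0,t)$, we obtain two limits in $L^p(\Omega)$ as $\varepsilon\to0$. For fixed continuous $G$,
$$\Gamma_j*(Gs)-G\,(\Gamma_j*s)\to0\quad\text{uniformly for }t\in[0,T]\text{ and }\|s\|_\infty\le1.\tag{2.8}$$
For fixed continuous $s$,
$$\Gamma_j*s-s\psi_j\to0\quad\text{locally uniformly on }(0,T].\tag{2.9}$$

**Step 2: choice of the scales.** Fix $n$ and omit it from the notation. Choose $g_0\in C_c^\infty(0,T)$ with $\|1-g_0\|_{L^1}\le1/n$. For $j=1,\dots,m$ in turn, make the following three choices in the order given.

1. Choose $c_j\in(0,1]$ with $c_j\sum_{i<j}\|g_i\|_\infty\le1/n$.

2. Choose $0\le G_j\in C_c^\infty(0,T)$, with support disjoint from those of the earlier $G_i$, such that $|\int_0^tG_j^p-t|\le1/n$ on $[0,T]$. Require also that $g_j=G_j/c_j$ satisfy
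$$\|g_j\|_{L^1}\Big(1+\sum_{i<j}\|B\beta_i\|_{\mathcal V}\Big)\le1/n .$$
A train of sufficiently narrow bumps has these properties, since $p>1$.

3. Put $\beta_j=c_jb_j$ with $\varepsilon=\varepsilon_j\le1/n$. Take $\varepsilon_j$ so small that the error in (2.8) for $G=G_j$ is at most $1/n$, and
$$\int_0^T\|e^{-(T-t)\mathcal A}B\beta_j\|_{\mathcal V}\sum_{i\le j}|g_i(t)|\,dt\le1/n .$$
This is possible by (2.6), because the $g_i$ vanish near $T$.

For $j\ge1$ we have $PB\beta_j=c_j\mathcal AP\Psi_j\to0$ as $n\to\infty$. So there is a correction $\beta_*\to0$, in a fixed finite-dimensional subspace of $\mathcal D$, such that $\beta^n=\beta_*+\sum_{j=0}^m\beta_j$ belongs to $\mathcal B$. Extend the $g_j$ periodically.

**Step 3: the limit.** Let $\bar\xi^n$ solve the first equation of (2.3) with input $s_0^n$ and datum $\xi^n(0)$. We examine the response of each profile $\beta_i$ to each input $g_js_j^n$.

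- If $i<j$, the response tends to zero in $C([0,T];\mathcal V)$ by choice 2. So does the response of $\beta_*$.
- If $i>j$, its first component tends to zero in $L^\infty(0,T;L^p)$ by choice 1 and (2.7).
- If $i=j\ge1$, its first component is $\Gamma_j*(G_js_j^n)$.
- If $i\ge\max\{j,1\}$, its value at $T$ tends to zero in $\mathcal V$ by choice 3.

Consequently $\xi^n(T)-\bar\xi^n(T)\to0$ in $\mathcal V$, and
$$y_{\xi^n}=y_{\bar\xi^n}+\sum_{j=1}^mG_jw_j^n+o(1)\quad\text{in }L^\infty(0,T;L^p),\qquad w_j^n=\Gamma_j*s_j^n .$$
Moreover $P(\xi^n-\bar\xi^n)\to0$ uniformly, since $\beta^n\in\mathcal B$ and $\|u-s_0^n\|_{L^1}\to0$.

The $w_j^n$ are bounded in $L^\infty(0,T;L^p)$. The $G_j$ have disjoint supports and tend to zero in $L^{p-1}(0,T)$. Expanding the $p$-th power gives
$$\mathcal Q(y_{\xi^n})=\mathcal Q(y_{\bar\xi^n})+\sum_{j=1}^mG_j^p\,\mathcal Q(w_j^n)+o(1)\quad\text{in }L^1(0,T).\tag{2.10}$$
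Hence $\|PY^n(t)-PY^n(t')\|_{\mathcal V}\le C|t-t'|+o(1)$ uniformly in $t,t'$, and (a) follows by the Arzelà–Ascoli argument.

Under the assumptions of (b), $\bar\xi^n(t)\to\xi(t)$ in $\mathcal V$ for every $t>0$, boundedly. By (2.7) and (2.9), $\mathcal Q(w_j^n)\to s_j^pf_j$ boundedly and locally uniformly on $(0,T]$. Since $G_j^p\,dt\rightharpoonup dt$, the primitives of (2.10) converge uniformly to the primitive of $\mathcal Q(y_\xi)+\sum_js_j^pf_j$. This proves (b). $\square$

## 3. Local feedback stabilization of the nonlinear system

**Theorem 3.1.** *There are smooth $T$-periodic functions $g_j$, a nonempty open set $\mathcal B_0\subset\mathcal B$ and constants $\kappa,\rho_0,C>0$ with the following property. If $\beta\in\mathcal B_0$, $t_0\in\mathbb R$ and $\|Y(t_0)\|_{\mathcal V}\le\rho_0$, then (1.5) with $u=\mathcal F_0(t,Y)$ has a unique solution on $[t_0,\infty)$, and*
$$\|Y(t)\|_{\mathcal V}+|u(t)|\le Ce^{-k(t-t_0)}\|Y(t_0)\|_{\mathcal V}^{1/p}.\tag{3.1}$$
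*The solution depends continuously on $(t_0,Y(t_0))$. If $p=1$, then $m=0$ and $g_0=1$.*

**Proof. Step 1: growth over one period.** Use the functions $g_j^n$ in (1.4). Let $\kappa\le1$, and let $\beta\in\mathcal B$ satisfy $\|\beta-\beta^n\|_H\le1$. As long as $N(Y)\le1$, we have $\|Y\|_{\mathcal V}\le N(Y)$ and $|u|\le C_nN(Y)$.

Let $N_*$ be the maximum of $N(Y)$ on $[t_0,t]$, where $t-t_0\le1$. Variation of constants, (1.7) and (2.1) give
$$N_*\le CN(Y(t_0))+C_n(t-t_0)^{1/4}N_* .$$
Iterating over short intervals and enlarging $C_n$, we obtain
$$N(Y(t))\le C_nN(Y(t_0))\quad\text{for }0\le t-t_0\le T,\quad\text{provided }C_nN(Y(t_0))<1.\tag{3.2}$$

**Step 2: contraction.** We claim that for some $n$, every solution for which $\|\beta-\beta^n\|_H+\kappa+N(Y(0))$ is small enough satisfies
$$N(Y(T))\le e^{-kT}N(Y(0)).\tag{3.3}$$
Suppose not. For each $n$, choose a counterexample $\xi+\eta$ for which this sum, denoted $\delta_n$, is as small as required below. By (3.2), $r_n=N(\xi(0)+\eta(0))$ is positive. Put $\widetilde Y^n=r_n^{-1}\xi+r_n^{-p}\eta$, so that $N(\widetilde Y^n(0))=1$.

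Let $R$ be strictly larger than the supremum of $N(PY(t))$ over $t\in[0,T]$ and over the solutions of (2.3)–(2.4) with $N(Y(0))\le1$. Let $\tau_n$ be the first time in $[0,T]$ at which $N(P\widetilde Y^n)=R$, with $\tau_n=T$ if there is none. The signals
$$s_j^n(t)=S_j\big(\widetilde Y^n(\min\{t,\tau_n\})\big)$$
are bounded independently of $n$. Let $Y^n$ be the solution in Proposition 2.2 with these signals and datum $\widetilde Y^n(0)$.

Apply (1.7), (2.1) and (3.2), first to the $\xi$ component and then to the $\eta$ component. This gives
$$\sup_{[0,\tau_n]}\|\widetilde Y^n-Y^n\|_{\mathcal V}\le C_n'\delta_n ,$$
with $C_n'$ independent of the counterexample. We choose $\delta_n$ so that the right side is at most $1/n$.

By Proposition 2.2(a), along a subsequence $\tau_n\to\tau$, the data converge weakly, and $PY^n$ converges uniformly. Hence the signals converge uniformly. By Proposition 2.2(b), the limit $Y$ solves (2.3)–(2.4) on $[0,\tau]$, with $N(Y(0))\le1$. The choice of $R$ forces $\tau_n=T$ for large $n$. Then $N(\widetilde Y^n(T))\to N(Y(T))\le\frac12e^{-kT}$ by (2.5). This contradiction proves the claim.

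**Step 3: conclusion.** Fix such an $n$, a small $\kappa>0$ and a small neighborhood $\mathcal B_0$ of $\beta^n$. By (3.2), (3.3) and periodicity, $N(Y(t))\le Ce^{-k(t-t_0)}N(Y(t_0))$ for small data. This gives (3.1).

Since $\kappa>0$, the feedback is locally Lipschitz on $\mathcal V\setminus\{0\}$. The map $y\mapsto3\varphi_\infty y^2+y^3$ is locally Lipschitz from $V$ to $H$. By (1.7) and the contraction principle, we have existence, uniqueness and continuous dependence as long as the solution is nonzero. By (3.1), a solution that reaches zero stays there, and one that comes close to zero stays close. The three properties therefore hold for all times. $\square$

**Proposition 3.2.** *Assertion (c) of Theorem 1.1 holds.*

**Proof.** For $p=1$, take $t=0$. Otherwise let $\lambda<k$ be a multiple eigenvalue, and choose a unit eigenvector $e$ for $\lambda$ orthogonal to $b$. We may assume $\alpha>0$. Take $Y_0=re$ with $r>0$ small, and set $\zeta=(Y,e)_{\mathcal H}$. The input does not appear in the equation for $\zeta$, and
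$$|\zeta'+\lambda\zeta|=\Big|\int_\Omega(3\varphi_\infty y^2+y^3)y_e\Big|\le C\|Y\|_{\mathcal V}^p\le Cr^{p\alpha}e^{-pkt}.$$
Since $e^{\lambda t}\zeta(t)\to0$, integration gives $r\le Cr^{p\alpha}\int_0^\infty e^{(\lambda-pk)t}dt$. Letting $r\to0$, we get $p\alpha\le1$. $\square$

## 4. Feedback stabilization for large data

Put $T_1=\frac12\min\{T,T_0\}$. Adding a constant to $\sigma$ does not change (1.6), so we may assume that the target is $X_\infty=(\varphi_\infty,\gamma\varphi_\infty)$.

### 4.1. Control of the auxiliary system

In this subsection, states have zero means and $a=0$ unless stated otherwise. A heat source is *admissible* on an open interval $I$ if $h=\Delta^2c$ with $c\in C_c^\infty(I\times\omega_0)$. We first construct a trajectory that starts at zero, becomes large, and almost returns to zero.

**Lemma 4.1.** *For $0<\tau<T_1/2$ and $n\ge1$, there is an admissible source on $(0,T_1)$ such that the solution with $X(0)=0$ satisfies*
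$$\|X(T_1)\|_{\mathcal H}\le\frac1n,\qquad\big|\{(t,x)\in(0,T_1-\tau)\times\Omega:\ |\varphi(t,x)|\le n\}\big|\le\frac1n .$$

**Proof. Step 1: a sublinear estimate.** Let $\|X(0)\|_{\mathcal H}\le M$ with $M\ge1$, and let $0<\delta\le T_1$. Apply the source of Lemma A3 for the datum $\sigma(0)$, and let $s$ be the corresponding solution of the heat equation. The pair $(\varphi,\sigma-s)$ solves (1.6) with field $-\gamma s$ and no heat source. Comparing it with the zero solution in Lemma A1, we get
$$\iint\varphi^4\le C\Big(M^2+\iint|s|^{4/3}\Big)\le e^{C/\delta}M^2 .$$
The second equation gives $\|(\sigma-s)(t)\|_*^2\le C\iint\varphi^2$. Hence $\|(\varphi,\sigma-s)\|_{\mathcal H}^2\le e^{C/\delta}M$ at some time in $(0,\delta)$. Apply Lemma A1 again from that time, using $\iint|s|^{4/3}\le e^{C/\delta}M^{4/3}$ and $s(\delta)=0$. We find
$$\|X(\delta)\|_{\mathcal H}\le e^{C_0/\delta}M^{2/3}.\tag{4.1}$$

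**Step 2: return to a fixed bounded set.** Set $M_j=\exp(72C_0\tau^{-1}(4/3)^j)$ and $\delta_j=12C_0/\log M_j$. Then $e^{C_0/\delta_j}M_j^{2/3}=M_{j-1}$ and $\sum_{j\ge1}\delta_j=\tau/2$.

Starting from $\|X\|_{\mathcal H}\le M_j$, apply Step 1 with durations $\delta_j,\dots,\delta_1$. This leads to $\|X\|_{\mathcal H}\le M_0$. Then use no source until the total time is $\tau$. Lemma A1 bounds the time integral of $\mathcal E$ over this last stage, and $\mathcal E$ is nonincreasing there. So the final state satisfies $\|X\|_{\mathcal V}\le R_\tau$, with $R_\tau$ independent of $j$. For fixed $j$, the final state is an odd, $\mathcal H$-continuous function of the initial state.

**Step 3: return near zero.** Choose an orthogonal projection $\Pi$ in $\mathcal H$, of finite rank $n_0$, such that $\|(I-\Pi)X\|_{\mathcal H}\le1/n$ whenever $\|X\|_{\mathcal V}\le R_\tau$. Fix $t_*\in(0,T_1-\tau)$ with $t_*|\Omega|<1/(2n)$. By Lemma A3, there are admissible sources $h_0,\dots,h_{n_0}$ on $(0,t_*)$ that steer the heat equation from zero to $n_0+1$ orthonormal eigenfunctions of $D$.

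For $\Lambda>0$ and $\zeta$ in the unit sphere of $\mathbb R^{n_0+1}$, start from $X(0)=0$ and use the source $\Lambda\sum\zeta_ih_i$ on $(0,T_1-\tau)$. Then apply Step 2, with the same $j$ for all $\zeta$. The map $\zeta\mapsto\Pi X(T_1)$ is odd and continuous. By the Borsuk–Ulam theorem it vanishes at some $\zeta_\Lambda$. For that choice, $\|X(T_1)\|_{\mathcal H}\le1/n$.

**Step 4: the trajectory is large.** Let $\Lambda\to\infty$ along a sequence with $\zeta_\Lambda\to\zeta$, and work on $(0,T_1-\tau)\times\Omega$. Let $s_\Lambda$ and $s$ be the heat solutions with zero datum and sources $\sum\zeta_{\Lambda,i}h_i$ and $\sum\zeta_ih_i$. Define $v_*=(\gamma s+\varkappa(t))^{1/3}$, where $\varkappa(t)$ is the unique constant for which $v_*(t)$ has zero mean. The function $v_*$ is continuous and bounded.

Let $v$ be smooth and compactly supported in the cylinder, with zero mean at each time. The pair $(\Lambda^{1/3}v,0)$ solves (1.6) with field $-\Lambda v^3+O(\Lambda^{1/3})$ and heat source $O(\Lambda^{1/3})$. The pair $(\varphi,\sigma-\Lambda s_\Lambda)$ solves it with field $-\Lambda(\gamma s_\Lambda+\varkappa)$ and no heat source. Lemma A1, divided by $\Lambda^{4/3}$, gives
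$$\limsup\iint|\Lambda^{-1/3}\varphi-v|^4\le C\iint|v_*^3-v^3|^{4/3}.$$
Letting $v\to v_*$ in $L^4$, we conclude that $\Lambda^{-1/3}\varphi\to v_*$ in $L^4$.

For $t>t_*$, the function $s(t)$ is analytic and nonconstant in $\Omega$, so $v_*(t)\ne0$ almost everywhere. The measure estimate follows for large $\Lambda$. $\square$

Along this trajectory, the cubic term damps any perturbation of the order parameter.

**Lemma 4.2.** *Let $X_0\in\mathcal V$, and let $\sigma_1\in H$ have zero mean. In any positive time, admissible sources steer $X_0$ arbitrarily close to $(0,\sigma_1)$ in $\mathcal H$.*

**Proof.** Lemma 4.1 holds for any horizon, so we call the time $T_1$. We may assume that $\sigma_1$ is a finite sum of eigenfunctions. By Lemma A3, there is an admissible $h$ whose heat solution $s$ goes from $\sigma_0$ to $\sigma_1$. Fix $\tau$, and let $h_n$ and $\hat X_n$ be the source and solution of Lemma 4.1. Let $X_n$ be the solution with datum $X_0$ and source $h+h_n$.

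The pair $X_n-(0,s)$ solves (1.6) with source $h_n$ and field $-\gamma s$. Put $(y,z)=X_n-(0,s)-\hat X_n$. Lemma A1 gives $\iint(y^4+\hat\varphi_n^2y^2)\le C$, uniformly in $n$. Splitting according to whether $|\hat\varphi_n|>n$, we get
$$\int_0^{T_1-\tau}\|y\|_H^2\,dt\le Cn^{-2}+Cn^{-1/2}\to0 .$$
Since $z_t=\Delta(z-\gamma y)$ and $z(0)=0$, also $\|z\|_*\to0$ uniformly on $[0,T_1-\tau]$. Thus $(y,z)(t_n)\to0$ in $\mathcal H$ for suitable $t_n\in(T_1-2\tau,T_1-\tau)$. Lemma A1 on $(t_n,T_1)$ yields
$$\limsup_n\|X_n(T_1)-(0,\sigma_1)\|_{\mathcal H}^2\le C\int_{T_1-2\tau}^{T_1}\|s\|_H^2\,dt .$$
The right side tends to zero with $\tau$. $\square$

Next, a rapidly oscillating temperature creates a prescribed order parameter as it decays.

**Lemma 4.3.** *For $\phi\in C_c^\infty(\Omega)$, there are functions $\sigma_\varepsilon\in H$ of zero mean such that the uncontrolled solution with datum $(0,\sigma_\varepsilon)$ satisfies $X(\varepsilon)\to(\Delta\phi,\gamma\Delta\phi)$ in $\mathcal H$ as $\varepsilon\to0$.*

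**Proof.** Let $r=x^1/\varepsilon$, where $x^1$ is the first coordinate, and let $\tau=t/\varepsilon^2$. Take $b_1\in C_c^\infty(\Omega)$ equal to $1$ on the support of $\phi$, and $b_2=8\phi$. Then
$$w=b_1e^{-\tau}\cos r+b_2e^{-4\tau}\cos2r\quad\text{satisfies}\quad w^3=6\phi e^{-6\tau}+\sum_{j=1}^6U_j(x,\tau)\cos jr$$
for suitable coefficients $U_j$. Define
$$\Xi_1=-\varepsilon^{4/3}\operatorname{Re}\sum_{j=1}^2j^{-2}(b_j+2\mathrm ij\varepsilon\tau\,\partial_1b_j)e^{\mathrm ijr-j^2\tau},$$
$$\Xi_2=(1-e^{-6\tau})\phi,\qquad\Xi_3=\frac{\varepsilon^2}\nu\sum_{j=1}^6j^{-4}U_j\cos jr .$$
Put $\Xi=\Xi_1+\Xi_2+\Xi_3$, $\hat\varphi=\Delta\Xi$ and $\hat\sigma=\gamma\Delta\phi-\nu\gamma^{-1}\Delta^2\Xi_1$. The pair $\hat X=(\hat\varphi,\hat\sigma)$ solves (1.6) with
$$\hat a=\Xi_t+\nu\Delta^2(\Xi_2+\Xi_3)-\hat\varphi^3+(1-\gamma^2)\hat\varphi+\gamma^2\Delta\phi,$$
$$\hat h=\Delta\big[\gamma(\hat\varphi-\Delta\phi)-\nu\gamma^{-1}\Delta(\partial_t-\Delta)\Xi_1\big].$$

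Let $\mathsf O(\varepsilon^s)$ denote a finite sum of terms $\varepsilon^{s'}\tau^ie^{-l\tau}e^{\mathrm ijr}\chi(x)$ with $s'\ge s$, $i\ge0$, $l\ge1$, $j\in\mathbb Z$ and $\chi\in C_c^\infty(\Omega)$. Direct differentiation gives
$$(\partial_t-\Delta)\Xi_1=\mathsf O(\varepsilon^{4/3}),\qquad\hat\varphi=\varepsilon^{-2/3}w+\Delta\phi+\mathsf O(1).$$
The terms of order $\varepsilon^{-2}$ in $\partial_t\Xi_2+\nu\Delta^2\Xi_3-\hat\varphi^3$ cancel. Hence
$$\hat a=a_0(x)+\mathsf O(\varepsilon^{-4/3}),\qquad\hat h=\Delta\,\mathsf O(\varepsilon^{-2/3}),$$
where $a_0$ is a fixed smooth function.

On the interval $(0,\varepsilon)$, the function $a_0$ has norm $O(\varepsilon)$ in $L^1(V)$. The other terms of $\hat a$ have norm $O(\varepsilon^{2/3})$: in $L^1(V)$ if $j=0$, and in $L^2(V')$ if $j\ne0$, after one integration by parts. Both $\int_0^\varepsilon\|\hat h\|_*$ and $\|\hat\varphi(0)\|_*$ are $O(\varepsilon^{1/3})$. Finally, $\hat X(\varepsilon)\to(\Delta\phi,\gamma\Delta\phi)$. Take $\sigma_\varepsilon=\hat\sigma(0)$ and apply Lemma A1. $\square$

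### 4.2. Control by one input

We return to states with the means of $X_\infty$, and to $h=0$.

**Proposition 4.4.** *Let $X_0\in X_\infty+\mathcal V$ and $\delta>0$. There is a field $a=\sum_{i=1}^L\alpha_i(t)\chi_i(x)^3$, with $\alpha_i\in C_c^\infty(0,T_1)$ and $\chi_i\in\mathcal D$, such that $\|X(T_1)-X_\infty\|_{\mathcal H}<\delta$.*

**Proof.** The space $\Delta C_c^\infty(\Omega)+C_c^\infty(\omega_0)$ is dense in $H$, because a function orthogonal to it is harmonic and vanishes in $\omega_0$. Choose $\phi\in C_c^\infty(\Omega)$ and $\psi\in C_c^\infty(\omega_0)$ with $\Delta\phi+\psi$ close to $\varphi_\infty$. After a small correction, $\psi$ has the same mean as $\varphi_\infty$.

Apply Lemma 4.2 on $(0,T_1-\varepsilon)$, followed by Lemma 4.3. By Lemma A1, this gives a source $\Delta^2c$ whose solution $\widetilde X$ goes from $X_0-(\psi,\gamma\psi)$ to a point as close as we wish to $(\Delta\phi,\gamma\Delta\phi)$. Then
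$$X=\widetilde X+(\psi-\gamma^{-1}\Delta c,\ \gamma\psi)$$
starts at $X_0$ and ends near $X_\infty$. It solves (1.6) with $h=0$ and $a=\mu(\widetilde X)-\mu(X)-\gamma^{-1}c_t$. This field is square integrable and vanishes outside $\omega_0$. Sums of the stated form are dense among such fields, so Lemma A1 completes the proof. $\square$

Define $\mathcal T:\mathcal D\to\mathcal D$ by $\mathcal Tb=(\Delta b)^3$.

**Lemma 4.5.** *Let $a$ be a smooth field supported in $\overline{\omega_0}$, let $b\in\mathcal D$ and let $\alpha\in C_c^\infty(0,T_1)$. The final state produced by the field $a+\alpha\mathcal Tb$ is a limit in $\mathcal H$ of final states produced, from the same datum, by fields $a+g'b$ with $g\in C_c^\infty(0,T_1)$.*

**Proof.** Partition $(0,T_1)$ finely. On each piece, let $g$ be a very narrow bump with $\int g^3=\int\alpha$ over that piece. In this way $g\to0$ in $L^2(0,T_1)$, and $G(t)=\int_0^t(g^3-\alpha)$ tends to zero uniformly, with $G(T_1)=0$.

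Let $X$ be the solution for $a+\alpha\mathcal Tb$. Put $\psi=\Delta b$, $\check\varphi=\varphi+G\Delta(\psi^3)$ and $\hat X=(\check\varphi+g\psi,\sigma)$. Then $\hat X$ has the same endpoints as $X$. It solves (1.6) with field
$$a+g'b+\big[\mu(X)+g^3\psi^3-\mu(\hat X)\big]$$
and with heat source $\gamma\Delta(G\Delta(\psi^3)+g\psi)$, which tends to zero in $L^2(H)$.

The bracket consists of $-3g^2\psi^2\check\varphi$, of $\varphi^3-\check\varphi^3-3g\psi\check\varphi^2$, and of fixed smooth functions multiplied by $g$ or $G$. Since $\varphi\in C([0,T_1];V)$, the first term tends to zero in $L^1(V)$ and the others tend to zero in $L^2(H)$. Lemma A1 gives the claim. $\square$

**Proposition 4.6.** *For $\beta$ in a dense subset of $\mathcal B$, the following holds. For all $Y_0\in\mathcal V$ and $\delta>0$, there is $u\in C_c^\infty(0,T_1)$ such that the solution of (1.5) satisfies $\|Y(T_1)\|_{\mathcal H}<\delta$.*

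**Proof.** Fix $Y_0$ and $\delta$, and take $\chi_1,\dots,\chi_L$ from Proposition 4.4. Let $\mathcal U_j$ be the set of $\beta\in\mathcal B$ for which some field $\alpha_0\beta+\sum_{1\le i\le j}\alpha_i\chi_i^3$, with $\alpha_i\in C_c^\infty(0,T_1)$, gives $\|Y(T_1)\|_{\mathcal H}<\delta$. These sets are open by Lemma A1, and $\mathcal U_L=\mathcal B$. We show that $\mathcal U_{j-1}$ is dense in $\mathcal U_j$.

Products of $\varpi$ with polynomials form a dense subspace of $\mathcal D$. They are therefore dense in $\mathcal B$, which has finite codimension. So it suffices to approximate a nonzero $\beta\in\mathcal U_j$ that is analytic in $\omega_0$. Each function $\Delta\mathcal T^i\beta$ is then analytic in $\omega_0$. None vanishes identically, because a nonzero compactly supported function is not harmonic.

Fix $n\ge2$. By induction on $n$,
$$\Delta\mathcal T^{n-1}b=\pi[b]\,\Delta^nb+\mathcal R[b],\qquad \pi[b]=\prod_{i=0}^{n-2}3(\Delta\mathcal T^ib)^2 .$$
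Here $\pi[b]$ and $\mathcal R[b]$ are polynomials in the derivatives of $b$ of orders at most $2n-2$ and $2n-1$, respectively. Since $\pi[\beta]\neq0$ almost everywhere in $\omega_0$, we can choose $\chi\in\mathcal D$ with $(\pi[\beta]\chi)^3$ as close to $\chi_j^3$ in $H$ as we wish.

Let $\Theta$ be a trigonometric polynomial such that $(\Theta^{(2n)})^3$ has mean $1$. Put
$$\beta_\varepsilon=\beta+\varepsilon^{2n-1}\chi\,\Theta(x^1/\varepsilon)+\beta_{*,\varepsilon},$$
where the correction $\beta_{*,\varepsilon}=O(\varepsilon^{2n-1})$ lies in a fixed finite-dimensional space and ensures $\beta_\varepsilon\in\mathcal B$. Then $\beta_\varepsilon\to\beta$ in $C^{2n-2}$, and $\beta_\varepsilon$ is bounded in $C^{2n-1}$. Consequently
$$\varepsilon\,\Delta\mathcal T^{n-1}\beta_\varepsilon-\pi[\beta]\chi\,\Theta^{(2n)}(x^1/\varepsilon)\to0\quad\text{uniformly}.$$
It follows that $\varepsilon^3\mathcal T^n\beta_\varepsilon\to(\pi[\beta]\chi)^3$ weakly in $H$, hence strongly in $V'$.

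By Lemma A1, for small $\varepsilon$ we can replace $\beta$ by $\beta_\varepsilon$ and $\chi_j^3$ by $\varepsilon^3\mathcal T^n\beta_\varepsilon$ in the field, keeping $\|Y(T_1)\|_{\mathcal H}<\delta$. Applying Lemma 4.5 $n$ times shows that $\beta_\varepsilon\in\mathcal U_{j-1}$. Since $n$ is arbitrary, $\beta$ lies in the closure of $\mathcal U_{j-1}$.

Thus $\mathcal U_0$ is open and dense. Apply Baire's theorem, with $\delta$ rational and $Y_0$ in a countable dense set. The conclusion extends to all $Y_0$, because the constant in Lemma A1 does not depend on the input. $\square$

**Proof of Theorem 1.1.** Assertion (c) is Proposition 3.2. For (a) and (b), choose $\beta\in\mathcal B_0$ with the property in Proposition 4.6.

For $\|Y\|_{\mathcal V}\le\rho_0$, let $Y(\cdot\,;t,Y)$ be the solution of Theorem 3.1 starting from $Y$ at time $t$, and put
$$\mathcal W(t,Y)=\sup_{s\ge0}e^{ks/2}\|Y(t+s;t,Y)\|_{\mathcal V}.$$
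By Theorem 3.1, $\mathcal W$ is continuous and $T$-periodic, and $\|Y\|_{\mathcal V}\le\mathcal W\le C\|Y\|_{\mathcal V}^{1/p}$. Along these solutions it decays at least like $e^{-kt/2}$. The open set $\mathcal O_0=\{\mathcal W<\rho_0/2\}$ contains $\{\|Y\|_{\mathcal V}\le\rho\}$ for some $\rho>0$.

Fix a small $\delta>0$. By Proposition 4.6, there are solutions $Y_i$, $i\ge1$, with inputs $u_i$, such that the data $Y_i(0)$ are dense in $\mathcal V$ and $\|Y_i(T_1)\|_{\mathcal H}<\delta$. Set
$$\mathcal O_i=\{(t,Y):\ 0\le t\le T_1,\ \|Y-Y_i(t)\|_{\mathcal H}<\delta e^{t/\nu}\}.$$
Assign the law $\mathcal F_0$ to $\mathcal O_0$, and the law $u_i(t)$ to $\mathcal O_i$. For $0\le t<T$, let $\mathcal F(t,Y)$ be the law of the first set that contains $(t,Y)$, and zero if there is none. Extend $\mathcal F$ periodically.

A trajectory that starts in $\overline{\mathcal O_i}$ and follows the law of $\mathcal O_i$ lies in $\mathcal O_i$ at all later times, up to $T_1$ if $i\ge1$. This follows from the decay of $\mathcal W$ for $i=0$, and from the last assertion of Lemma A1 for $i\ge1$.

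Consider any closed loop solution. Once in $\mathcal O_0$, it stays there. If it is in $\mathcal O_i$ at some time, then up to $T_1$ it either meets a set of smaller index or follows $u_i$ and stays in $\mathcal O_i$. It starts in one of the sets. By induction on the index, at time $T_1$ it either lies in $\mathcal O_0$ or satisfies $\|Y(T_1)\|_{\mathcal H}\le C\delta$.

Suppose that it does not enter $\mathcal O_0$ before time $2T_1$. Then $u=0$ on $(T_1,2T_1)$, and comparison with the stationary solution in Lemma A1 gives
$$\rho^2T_1\le\int_{T_1}^{2T_1}\|Y\|_{\mathcal V}^2\,dt\le C\delta^2 .$$
This is false for small $\delta$. So every solution enters $\mathcal O_0$ before $T_0$, and those with $\|Y_0\|_{\mathcal V}\le\rho$ start there. Theorem 3.1 now gives (1.3) and (b).

It remains to construct a solution. Choose the least $i$ with $(0,Y_0)\in\overline{\mathcal O_i}$, and follow its law until the closure of a set of smaller index is reached. Then repeat. The index decreases, so there are finitely many switches. If $\overline{\mathcal O_0}$ has not been reached by time $T_1$, use $u=0$ until it is, and then use $\mathcal F_0$. The resulting input equals $\mathcal F(t,Y(t))$ except at finitely many times. $\square$

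## 5. Appendix

**Lemma A1.** *Let $X,\hat X\in C([t_0,t_1];V\times H)$ have the same means and solve (1.6) with data $(a,h)$ and $(\hat a,\hat h)$. Write $a-\hat a=a_1+a_2+a_3$ and $Z=(y,z)=X-\hat X$. Then*
$$\begin{aligned}&\sup_t\|Z\|_{\mathcal H}^2+\int\|Z\|_{\mathcal V}^2+\iint(y^4+\hat\varphi^2y^2)\\&\qquad\le C\Big(\|Z(t_0)\|_{\mathcal H}^2+\|a_1\|_{L^1(V)}^2+\|a_2\|_{L^2(V')}^2+\iint|a_3|^{4/3}+\Big(\int\|h-\hat h\|_*\Big)^2\Big).\end{aligned}$$
*The constant depends only on $\Omega,\nu,\gamma$ and an upper bound for $t_1-t_0$. If $(a,h)=(\hat a,\hat h)$, then $\|Z(t)\|_{\mathcal H}\le e^{(t-t_0)/(4\nu)}\|Z(t_0)\|_{\mathcal H}$.*

**Proof.** Test the difference of the equations with $(D^{-1}y,D^{-1}z)$. This gives
$$\frac12\frac d{dt}\|Z\|_{\mathcal H}^2+\nu\|\nabla y\|_H^2+\|z-\gamma y\|_H^2+\int_\Omega(\varphi^3-\hat\varphi^3)y=\|y\|_H^2-\int_\Omega(a-\hat a)y+(h-\hat h,z)_* .$$
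We have $(\varphi^3-\hat\varphi^3)y\ge\frac16(y^4+\hat\varphi^2y^2)$ and $\|y\|_H^2\le\|y\|_*\|\nabla y\|_H$. The three parts of the field term are bounded by $\|a_1\|_V\|y\|_*$, $\|a_2\|_{V'}\|y\|_V$ and $\|a_3\|_{L^{4/3}}\|y\|_{L^4}$. Both assertions follow from the inequalities of Young and Gronwall. $\square$

**Lemma A2.** *The function $\varphi_\infty$ is analytic in $\Omega$. The first component of an eigenvector of $\mathcal A$ cannot vanish on a nonempty open set.*

**Proof.** Smooth solutions of analytic elliptic systems are analytic in the interior [14]. This applies to $\varphi_\infty$. For an eigenvector $(y,z)$ with eigenvalue $\lambda$, put $w=z-\gamma y$ and $v=-\nu\Delta y+(3\varphi_\infty^2-1)y-\gamma w$. Then $-\Delta v=\lambda y$ and $-\Delta w=\lambda(w+\gamma y)$, with Neumann conditions. So $(y,v,w)$ solves an analytic elliptic system.

If $y$ vanishes on an open set, then $y\equiv0$. Hence $v=-\gamma z$ is constant, and $z=0$ because it has zero mean. $\square$

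**Lemma A3.** *Let $0<\delta\le T_1$, and let $s_0\in H$ have zero mean. There is an admissible source $h$ on $(0,\delta)$, linear in $s_0$, such that the Neumann solution of $s_t-\Delta s=h$, $s(0)=s_0$, satisfies*
$$s(\delta)=0,\qquad\|h\|_{L^2(0,\delta;H)}+\|s\|_{L^2(0,\delta;H)}\le e^{C/\delta}\|s_0\|_* .$$
*Admissible sources also steer $s_0$ exactly to any finite sum $s_1$ of eigenfunctions of $D$.*

**Proof.** The Neumann heat equation is null controllable in time $\delta$ from any nonempty open set, with $L^2$ cost at most $e^{C/\delta}$ [11]. The control of minimal norm is linear in the datum.

Let $w^0$ be the free solution with datum $D^{-2}s_0$. Let $w$ be the solution with the same datum that is driven to zero by such a control in $(\delta/3,2\delta/3)\times\omega_1$, where $\omega_1\Subset\omega_0$. Take $\chi\in C_c^\infty(\omega_0)$ equal to $1$ near $\overline{\omega_1}$. Take a smooth function $\zeta$ of $t/\delta$, equal to $1$ for $t\le\delta/3$ and to $0$ for $t\ge2\delta/3$. Then $\tilde w=(1-\chi)w+\chi\zeta w^0$ solves the heat equation with source
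$$c=\chi\zeta_tw^0+2\nabla\chi\cdot\nabla(w-\zeta w^0)+(w-\zeta w^0)\Delta\chi .$$
By interior parabolic regularity, $c\in C_c^\infty((0,\delta)\times\omega_0)$ and $\|\Delta^2c\|_{L^2(0,\delta;H)}\le e^{C/\delta}\|s_0\|_*$. Take $h=\Delta^2c$ and $s=\Delta^2\tilde w$. The bound on $s$ is the energy estimate in the norm $\|\cdot\|_*$. For the last assertion, apply the first to $s_0-e^{\delta D}s_1$. $\square$

## References

[1] A. Agrachev, A. Sarychev, Navier–Stokes equations: controllability by means of low modes forcing, *J. Math. Fluid Mech.* 7 (2005).

[2] F. Ancona, A. Bressan, Patchy vector fields and asymptotic stabilization, *ESAIM Control Optim. Calc. Var.* 4 (1999).

[3] B. Azmi, M. Fritz, S. S. Rodrigues, Stabilization to trajectories of nonisothermal Cahn–Hilliard equations, *ESAIM Control Optim. Calc. Var.* 31 (2025), no. 81.

[4] M. Badra, T. Takahashi, On the Fattorini criterion for approximate controllability and stabilizability of parabolic systems, *ESAIM Control Optim. Calc. Var.* 20 (2014).

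[5] V. Barbu, P. Colli, G. Gilardi, G. Marinoschi, Feedback stabilization of the Cahn–Hilliard type system for phase separation, *J. Differential Equations* 262 (2017), 2286–2334.

[6] R. F. Brammer, Controllability in linear autonomous systems with positive controllers, *SIAM J. Control* 10 (1972).

[7] H. Brézis, *Opérateurs maximaux monotones et semi-groupes de contractions dans les espaces de Hilbert*, North-Holland, 1973.

[8] P. Colli, G. Gilardi, I. Munteanu, Stabilization of a linearized Cahn–Hilliard system for phase separation by proportional boundary feedbacks, arXiv:1811.12662.

[9] J.-M. Coron, *Control and Nonlinearity*, American Mathematical Society, 2007.

[10] J.-M. Coron, I. Rivas, S. Xiang, Local exponential stabilization for a class of Korteweg–de Vries equations by means of time-varying feedback laws, *Anal. PDE* 10 (2017).

[11] E. Fernández-Cara, M. González-Burgos, S. Guerrero, J.-P. Puel, Null controllability of the heat equation with boundary Fourier conditions: the linear case, *ESAIM Control Optim. Calc. Var.* 12 (2006).

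[12] V. Hernández-Santamaría, S. Majumdar, L. de Teresa, Global controllability of the Cahn–Hilliard equation, arXiv:2512.12562.

[13] R. T. M'Closkey, R. M. Murray, Exponential stabilization of driftless nonlinear control systems using homogeneous feedback, *IEEE Trans. Automat. Control* 42 (1997).

[14] C. B. Morrey, On the analyticity of the solutions of analytic non-linear elliptic systems of partial differential equations. I, *Amer. J. Math.* 80 (1958).
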